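\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,titlesec,enumitem,hyperref}
\setlist{nosep}
\titlelabel{\thetitle.\quad}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{motto}{Motto}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Grot}{\mathbb{G}_m^{\mathrm{rot}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
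\newcommand{\cF}{\mathcal{F}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\TW}{T/\!\!/W}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Map}{Map}

\title{Equivariant $K$-theory ring of the affine Grassmannian\\
via integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of a recent paper of L\"owit, conjectured by Bezrukavnikov, identifies
$K^{\mathrm{top},0}_{T\times\Grot}(\Gr_G;\CC)$ with the completed ring of functions on a
deformation to normal cones, for every simply connected group $G$. We give a short algebraic
proof when all simple factors of $G$ have type A or C, and we show that the statement is false
for every other $G$. The same proof gives a corrected statement for all $G$, in which one line
bundle is adjoined for each simple factor.
\end{abstract}

\tableofcontents

\section{Introduction}

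\subsection{Aims of this paper}

We look for a simple proof of the description of the equivariant $K$-theory of the affine
Grassmannian in \cite[Theorem 1.5]{Low26}. That theorem cannot be proved in its stated
generality, because it fails already for $G_2$. We prove it for exactly those groups for which it
is true, and we repair it for the others.

\subsubsection{The statement in question.}
Let $G$ be a simply connected semisimple group over $\CC$ of rank $r$, with maximal torus $T$,
Weyl group $W$ and fundamental characters $e_1,\dots,e_r$. Write $(t,q,y)$ for a point of
$T\times\Grot\times\TW$. The deformation $\cN=\cN_{\mu_\infty}(\mathcal Z,T\times\TW)$ of
\cite{Low26} is the spectrum of
\begin{equation}\label{eq:A}
A=\cO(T\times\Grot\times\TW)\bigl[\,b_{j,\ell}\mid 1\le j\le r,\ \ell\ge1\,\bigr],
\qquad b_{j,\ell}=\frac{e_j(t^\ell)-e_j(y^\ell)}{1-q^\ell}.
\end{equation}
For a dominant cocharacter $\mu$, let $\Gr_{\le\mu}\subseteq\Gr_G$ be the affine Schubert
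variety. Put
\[
R=\cO(T\times\Grot),\qquad
K_{\le\mu}=K^{\mathrm{top},0}_{T\times\Grot}(\Gr_{\le\mu};\CC),\qquad
K=K^{\mathrm{top},0}_{T\times\Grot}(\Gr_G;\CC)=\varprojlim_\mu K_{\le\mu}.
\]
There is an $R$-algebra map $\gamma\colon A\to K$ whose value at the fixed point labeled by a
cocharacter $\lambda$ is
\begin{equation}\label{eq:gamma}
\gamma_\lambda(F)=F(t,q,q^\lambda t),\qquad q^\lambda:=\lambda(q).
\end{equation}
Let $A_{\le\mu}$ be the image of $A$ in $K_{\le\mu}$. The Schubert completion of
\cite[\S6.5]{Low26} is $\widehat\cO(\cN)=\varprojlim_\mu A_{\le\mu}$. The induced map
$\widehat\gamma\colon\widehat\cO(\cN)\to K$ is injective by construction, and
\cite[Theorem 1.5 and \S6.7]{Low26} asserts that it is always an isomorphism.

\begin{theorem}\label{thm:AC}
The map $\widehat\gamma\colon\widehat\cO(\cN)\to K$ is an isomorphism if and only if every simple
factor of $G$ is isomorphic to some $SL_n$ or $Sp_{2n}$. For all other $G$, the two rings are not
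isomorphic as topological $R$-algebras.
\end{theorem}
\begin{proof}
See \S\ref{sec:AC} and \S\ref{sec:other}.
\end{proof}

\subsubsection{A description in all types.}
Take a simple factor of $G$, with highest root $\theta$. Let $(-,-)$ be the $W$-invariant
symmetric form on cocharacters that vanishes on the other factors and satisfies
$(\theta^\vee,\theta^\vee)=2$. Let $\iota\lambda$ be the character $(\lambda,-)$. The basic line
bundle of this factor has the fixed-point values
\begin{equation}\label{eq:L}
\cL(\lambda)=t^{\iota\lambda}\,q^{(\lambda,\lambda)/2}.
\end{equation}
We take this formula as the definition of a class $\cL\in K$. These classes are the only
generators missing from $A$.

\begin{theorem}\label{thm:all}
Let $G$ be any simply connected semisimple group, and let $\cL_1,\dots,\cL_d$ be the classes
\eqref{eq:L} of its simple factors. Extend $\gamma$ to
$\cO(\cN\times\Gm^d)=A[z_1^{\pm1},\dots,z_d^{\pm1}]$ by $z_a\mapsto\cL_a$. This ring surjects onto
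every $K_{\le\mu}$. Completing along the kernels gives a ring isomorphism
\[
\widehat\cO(\cN\times\Gm^d)\xrightarrow{\ \cong\ }K^{\mathrm{top},0}_{T\times\Grot}(\Gr_G;\CC).
\]
\end{theorem}
\begin{proof}
See Theorem \ref{thm:schubert} and \S\ref{sec:all}.
\end{proof}

\subsubsection{The method.}
We show that each Schubert class lies in the uncompleted ring.

\begin{motto}
A Schubert class is a polynomial in $t^{\pm1}$, $e_j(y)$ and $\cL$ with coefficients in $\CC(q)$.
Its values at the fixed points have no poles in $q$. The functions $b_{j,\ell}$ supply all the
denominators that such a polynomial can have.
\end{motto}

\begin{remark}
The argument in \cite{Low26} compares the two rings near each point of $T\times\Grot$. It needs a
localization theorem, a description of the fixed locus of each such point, and the equivariant
cohomology rings of affine flag varieties, which go back to \cite{BF08}. We use none of these, and
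no result of \cite{Low26}. Our geometric input is the standard fixed-point description of $K$ with
its Schubert basis, stated in \S\ref{sec:K}.
\end{remark}

\subsection{Related work}

The ring $A$, its generators and the map $\gamma$ come from \cite{Low26}, where the conjecture is
attributed to Bezrukavnikov.

The work closest to our proof is that of Kashiwara and Shimozono \cite{KS09}. They show that
Schubert classes on affine flag manifolds become polynomials in line bundles once all $1-q^\ell$
are inverted, by proving that a first cohomology group of the affine Weyl group vanishes. The
strategy of \S\ref{sec:schubert} is theirs, including the bound by the dual Coxeter number. We
prove the case we need, which is short because over $\CC(q)$ we can average over $W$ and work with
translations alone.

What we add is the control of the denominators in \S\ref{sec:integer}, which links this strategy
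to the ring $A$, and the counterexample in \S\ref{sec:other}. The former is a Weyl-invariant
relative of the theory of quantum integer-valued polynomials \cite{HH17}. The determinant argument
in \S\ref{sec:AC} appears for $GL_n$ in \cite[Appendix A]{Low26}. It reflects the classical
relation between determinant bundles and the Dynkin index \cite{KNR94}.

\subsection{Plan of the paper}

In \S\ref{sec:prelim} we fix notation and recall the Schubert basis. In \S\ref{sec:integer} we
characterize $A$ by its values at the fixed points. In \S\ref{sec:schubert} we write Schubert
classes as polynomials. Both theorems are deduced in \S\ref{sec:main}.

\section{Groups, blowups and \texorpdfstring{$K$}{K}-theory}\label{sec:prelim}

\subsection{Groups}

\subsubsection{Reduction to simple factors.}\label{sec:reduction}
If $G$ is a product, then $A$ is generated by the corresponding rings of the factors. Each
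$\Gr_{\le\mu}$ is a product of varieties with equivariant affine pavings, so $K_{\le\mu}$ is the
tensor product over $\CC[q^{\pm1}]$ of the rings of the factors. The existence of $\gamma$ and
$\cL$, and both surjectivity assertions, thus reduce to the simple factors. \emph{We assume that
$G$ is almost simple until \S\ref{sec:other}.}

\subsubsection{Root data.}
Let $X^\bullet$ and $X_\bullet$ be the character and cocharacter lattices of $T$. We write $t^\chi$
for the function given by $\chi\in X^\bullet$. The simple roots and fundamental weights are
$\alpha_i$ and $\omega_i$, for $1\le i\le r$. The lattice $X_\bullet$ is spanned by the coroots,
and $\cO(\TW)=\CC[e_1,\dots,e_r]$ is a polynomial ring \cite[VI, \S3]{Bou68}.

For a root $\beta$ we have $\iota\beta^\vee=d_\beta\beta$, where
$d_\beta=(\beta^\vee,\beta^\vee)/2\in\{1,2,3\}$. Hence the form is even, and
$\iota\colon X_\bullet\to X^\bullet$ is a well-defined injection. Put $a_0^\vee=1$ and
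$a_i^\vee=\langle\omega_i,\theta^\vee\rangle\ge1$. Their sum $h=a_0^\vee+\dots+a_r^\vee$ is the dual
Coxeter number.

\subsubsection{Affine Weyl group actions.}
We have $R=\CC[q^{\pm1}][X^\bullet]$. Put
\[
R'=\CC(q)[X^\bullet],\qquad \cF=\Map(X_\bullet,R),\qquad \cF'=\Map(X_\bullet,R').
\]
We regard elements of $R'$ as constant functions. Write $\tau_\nu\in\Waff=X_\bullet\rtimes W$ for
the translation by $\nu$. The group $\Waff$ acts on $X_\bullet=\Waff/W$ by affine maps. It acts
$\CC(q)$-linearly on the rings $R'$ and $\cF'$ by
\[
w\,t^\chi=t^{w\chi},\qquad \tau_\nu t^\chi=q^{\langle\chi,\nu\rangle}t^\chi,\qquad
(gf)(\lambda)=g\bigl(f(g^{-1}\lambda)\bigr).
\]
The affine reflection $s_{\beta,m}=\tau_{m\beta^\vee}s_\beta$ satisfies
\begin{equation}\label{eq:reflection}
s_{\beta,m}\,t^\chi=t^\chi\,(t^\beta q^m)^{-\langle\chi,\beta^\vee\rangle}.
\end{equation}
The Coxeter generators of $\Waff$ are $s_1,\dots,s_r$ and $s_0=s_{-\theta,1}$. We set
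$t^{\alpha_0}:=qt^{-\theta}$.

Substituting in \eqref{eq:L} gives
\begin{equation}\label{eq:Laction}
w\cL=\cL\quad(w\in W),\qquad \tau_\nu\cL=t^{-\iota\nu}q^{-(\nu,\nu)/2}\cL.
\end{equation}
In particular $s_0\cL=t^{-\alpha_0}\cL$, while $s_0t^{\omega_i}=t^{\omega_i}(t^{\alpha_0})^{a_i^\vee}$
by \eqref{eq:reflection}. The units $u_0=\cL$ and $u_i=t^{\omega_i}\cL^{a_i^\vee}$ of $\cF$ therefore
satisfy
\begin{equation}\label{eq:u}
s_iu_i=t^{-\alpha_i}u_i,\qquad s_ju_i=u_i\qquad(0\le i,j\le r,\ j\ne i).
\end{equation}

\subsection{Deformations to normal cones}

Put $S=\cO(T\times\TW)$ and $f_{j,\ell}=e_j(t^\ell)-e_j(y^\ell)\in S$. The quasi-diagonal
$Z_\ell\subseteq T\times\TW$ is the fiber product of the $\ell$-th power maps $T\to\TW$ and
$\TW\to\TW$. Its ideal is $I_\ell=(f_{1,\ell},\dots,f_{r,\ell})$. If $\ell$ divides $m$, then
$e_j(t^m)$ is a polynomial in the $e_i(t^\ell)$, so
\begin{equation}\label{eq:divides}
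f_{j,m}\in I_\ell\qquad\text{whenever }\ell\mid m.
\end{equation}

The scheme $\cN$ is the affine blowup of $T\times\Grot\times\TW$ along $Z_\ell$ in the fiber over
each root of unity $\zeta$ of order $\ell$. Its ring of functions is obtained from $S[q^{\pm1}]$ by
adjoining all the fractions $f_{j,\ell}/(q-\zeta)$. By partial fractions and \eqref{eq:divides},
this is the ring $A$ of \eqref{eq:A}.

We regard $A$ as a subring of $A':=S\otimes_\CC\CC(q)$. Formula \eqref{eq:gamma} defines a ring map
$\gamma\colon A'\to\cF'$, and
\begin{equation}\label{eq:b}
\gamma_\lambda(b_{j,\ell})=\sum_\chi t^{\ell\chi}\,
\frac{1-q^{\ell\langle\chi,\lambda\rangle}}{1-q^\ell}\ \in R.
\end{equation}
Here $\chi$ runs over the weights of the $j$-th fundamental representation, with multiplicity.
Thus $\gamma(A)\subseteq\cF$.

An invariant element of $\cF'$ is determined by its value at $0$, which can be any element of
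$(R')^W$. So the invariants are
\begin{equation}\label{eq:C}
C:=(\cF')^{\Waff}=\{\lambda\mapsto\tau_\lambda c\mid c\in(R')^W\}
=\gamma\bigl(\CC(q)[e_1(y),\dots,e_r(y)]\bigr).
\end{equation}

\subsection{Equivariant \texorpdfstring{$K$}{K}-theory}\label{sec:K}

The fixed points of $T\times\Grot$ on $\Gr_G$ are labeled by $X_\bullet$. Those on $\Gr_{\le\mu}$
form the finite set $\wt(\mu)=W\cdot\{\lambda\text{ dominant}\mid\lambda\le\mu\}$. We use two
standard facts about Kac--Moody flag varieties.

\begin{recollection}[{\cite[Theorems 2.3 and 3.1, \S5]{HHH05}}]\label{rec:GKM}
Restriction to fixed points embeds $K_{\le\mu}$ in $\Map(\wt(\mu),R)$. It identifies $K$ with the
ring of those $f\in\cF$ such that
\[
f(s_{\beta,m}\lambda)\equiv f(\lambda)\pmod{1-t^\beta q^m}
\]
for all $\lambda\in X_\bullet$, all roots $\beta$ and all $m\in\ZZ$.
\end{recollection}

\begin{recollection}[{\cite{KK90}, in the normalization of \cite[\S\S2--3]{LSS10}}]\label{rec:schubert}
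There are Schubert classes $\psi^v\in K$, indexed by the elements $v\in\Waff$ that are shortest in
their coset $vW$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The $\psi^v$ with $v(0)\in\wt(\mu)$ restrict to an $R$-basis of $K_{\le\mu}$.
\item We have $\psi^1=1$. For $0\le i\le r$,
\begin{equation}\label{eq:recursion}
\begin{aligned}
\psi^v-s_i\psi^v&=0&&\text{if }s_iv>v,\\
\psi^v-t^{\alpha_i}\,s_i\psi^v&=(1-t^{\alpha_i})\,\psi^{s_iv}&&\text{if }s_iv<v.
\end{aligned}
\end{equation}
In the second case $s_iv$ is again shortest in its coset.
\end{enumerate}
To make the conventions checkable, we recall the definition. The elements
$T_i=(1-t^{\alpha_i})^{-1}(s_i-1)$ of the twisted group algebra of $\Waff$ satisfy $T_i^2=-T_i$ and
the braid relations. One expands $g=\sum_{v\in\Waff}\psi^v(g)T_v$ for $g\in\Waff$. If $v$ is
shortest in $vW$, then $\psi^v(g)$ depends only on $gW\in X_\bullet$. Multiplying the expansion on
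the left by $s_i=1+(1-t^{\alpha_i})T_i$ gives \eqref{eq:recursion}; compare
\cite[Remark 2.3]{LSS10}. For (i), see \cite[Lemmas 2.3 and 2.5]{LSS10} and
\cite[Proposition 4.1]{HHH05}.
\end{recollection}

\begin{lemma}\label{lem:inK}
The ring $K$ contains $\gamma(A)$ and $\cL^{\pm1}$.
\end{lemma}
\begin{proof}
The function $\gamma(e_j(y))$ is $\Waff$-invariant, so it satisfies the congruences by
\eqref{eq:reflection}. Hence $(1-q^\ell)\gamma(b_{j,\ell})$ satisfies them. So does
$\gamma(b_{j,\ell})\in\cF$, because $1-q^\ell$ is coprime to $1-t^\beta q^m$ in the factorial ring
$R$. Finally, $s_{\beta,m}\lambda=\lambda+n\beta^\vee$ with $n=m-\langle\beta,\lambda\rangle$, and
$\cL(\lambda+n\beta^\vee)/\cL(\lambda)=(t^\beta q^m)^{nd_\beta}$.
\end{proof}

\section{Integer-valued polynomials}\label{sec:integer}

In this section we recognize $A$ inside $A'$ by the absence of poles at the fixed points. ``Almost
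all'' means all but finitely many. We use the following form of Zariski density.
\begin{itemize}
\item[(D)] A Laurent polynomial in $r$ variables over a field is zero if it vanishes on a product
of $r$ infinite sets. In a basis of $X_\bullet$, every cofinite subset of a coset of
$\ell X_\bullet$ contains such a product.
\end{itemize}

\subsection{The ring of the deformation}

\begin{lemma}\label{lem:reduced}
Let $\zeta$ be a root of unity of order $\ell$. If $c\in S$ satisfies $c(t,\zeta^\lambda t)=0$ for
all $\lambda\in X_\bullet$, then $c\in I_\ell$.
\end{lemma}
\begin{proof}
The $\ell$-torsion points of $T$ are the $\zeta^\lambda$, so $c$ vanishes at all closed points of
$Z_\ell$. It remains to see that $Z_\ell$ is reduced. The $\ell$-th power map of the affine space
$\TW$ is finite and surjective, hence flat and generically \'etale. The projection $Z_\ell\to T$ is
its base change along a dominant map, so it too is flat and generically \'etale. Thus
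$\cO(Z_\ell)$ embeds in its generic fiber over $T$, which is reduced.
\end{proof}

\begin{proposition}\label{prop:integer}
If $F\in A'$ and $\gamma_\lambda(F)\in R$ for almost all $\lambda$, then $F\in A$.
\end{proposition}
\begin{proof}
Choose a nonzero $p\in\CC[q]$ of least degree such that $H:=pF\in A$. Suppose that $p$ has a root
$\zeta$. Then $\zeta\ne0$, since $q$ is a unit of $A$, and $\gamma_\lambda(H)$ vanishes at
$q=\zeta$ for almost all $\lambda$. We show that $H\in(q-\zeta)A$, which contradicts the choice of
$p$. Congruences below are modulo $(q-\zeta)A$. They preserve the values of $\gamma_\lambda$ at
$q=\zeta$.

If $\zeta^m\ne1$, then $b_{j,m}\equiv f_{j,m}/(1-\zeta^m)\in S$. So if $\zeta$ is not a root of
unity, then $H\equiv c$ for some $c\in S$. We have $c(t,\zeta^\lambda t)=0$ for almost all
$\lambda$, and (D) gives $c=0$.

Now let $\zeta$ have order $\ell$. If $\ell\mid m$, write $f_{j,m}=\sum_ig_if_{i,\ell}$ with
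$g_i\in S$, using \eqref{eq:divides}. Dividing by $1-q^\ell$ gives
$\frac m\ell\,b_{j,m}\equiv\sum_ig_ib_{i,\ell}$. Therefore
\[
H\equiv\sum_{n=(n_1,\dots,n_r)}c_n\,b_{1,\ell}^{n_1}\cdots b_{r,\ell}^{n_r},\qquad c_n\in S.
\]
Let $\partial_\lambda$ be the derivation $t^\chi\mapsto\langle\chi,\lambda\rangle t^\chi$. By
\eqref{eq:b}, the value of $\gamma_\lambda(b_{j,\ell})$ at $q=\zeta$ is
\[
\phi_j(\lambda):=(\partial_\lambda e_j)(t^\ell).
\]
The $\phi_j$ are linear forms in $\lambda$ with coefficients in the field $\CC(T)$. They are
linearly independent, because the algebraically independent functions $e_1,\dots,e_r$ have nonzero
Jacobian.

Fix any $\lambda_0\in X_\bullet$. For almost all $\lambda\in\lambda_0+\ell X_\bullet$ we have
\[
\sum_nc_n(t,\zeta^{\lambda_0}t)\,\phi_1(\lambda)^{n_1}\cdots\phi_r(\lambda)^{n_r}=0.
\]
By (D), this polynomial in $\lambda$ is zero. Since the $\phi_j$ form a system of coordinates, each
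$c_n(t,\zeta^{\lambda_0}t)$ is zero. Lemma \ref{lem:reduced} now gives $c_n\in I_\ell$. But
$f_{j,\ell}=(1-q^\ell)b_{j,\ell}\equiv0$, so $H\equiv0$.
\end{proof}

\subsection{Adjoining the line bundle}

\begin{lemma}\label{lem:separate}
Let $f=\sum_{k\in\ZZ}\gamma(F_k)\cL^k$ be a finite sum with $F_k\in A'$.
\begin{enumerate}[label=(\roman*)]
\item If $f=0$, then every $F_k$ is zero.
\item If $f\in\cF$, then every $F_k$ lies in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The characters of $T$ that occur in the elements $\gamma_\lambda(F_k)\in\CC(q)[X^\bullet]$ lie in a
finite set $\Sigma$ independent of $\lambda$ and $k$. Those that occur in
$\gamma_\lambda(F_k)\cL(\lambda)^k$ lie in $\Sigma+k\iota\lambda$. For almost all $\lambda$, these
translates of $\Sigma$ are pairwise disjoint, so no cancellation between different $k$ occurs.
Since $\cL(\lambda)$ is a unit of $R$, for such $\lambda$ we get $\gamma_\lambda(F_k)=0$ in case
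(i) and $\gamma_\lambda(F_k)\in R$ in case (ii). Apply (D) and Proposition \ref{prop:integer},
respectively.
\end{proof}

\section{Schubert classes as polynomials}\label{sec:schubert}

\subsection{Solving difference equations}

For $k\in\ZZ$ put $B_k=\gamma(A')\cL^k\subseteq\cF'$. By \eqref{eq:C} and Lemma
\ref{lem:separate}(i), the sum of the $B_k$ is direct, and
$B_k=\bigoplus_{\chi\in X^\bullet}C\,t^\chi\cL^k$. By \eqref{eq:Laction}, each $B_k$ is stable under
$\Waff$, and
\begin{equation}\label{eq:translate}
\tau_\nu(t^\chi\cL^k)=q^{\langle\chi,\nu\rangle-k(\nu,\nu)/2}\;t^{\chi-k\iota\nu}\cL^k.
\end{equation}
For $k\ne0$, the translations permute the summands $C\,t^\chi\cL^k$ freely. In that case $B_k$ is a
free module over the group algebra $\CC(q)[X_\bullet]$ of the translations.

\begin{lemma}\label{lem:descent}
Let $B=\bigoplus_{k=a}^bB_k$, where $-h<a\le0\le b<h$. If $f\in\cF'$ satisfies $f-s_if\in B$ for
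$0\le i\le r$, then $f\in B$.
\end{lemma}
\begin{proof}
The class of $f$ in $\cF'/B$ is $\Waff$-invariant. Averaging over $W$ does not change this class,
so we may assume that $f$ is $W$-invariant. The elements $c(\nu)=(\tau_\nu-1)f$ lie in $B$ and
satisfy
\begin{equation}\label{eq:cocycle}
c(\nu+\nu')=c(\nu)+\tau_\nu c(\nu'),\qquad
(\tau_\nu-1)c(\nu')=(\tau_{\nu'}-1)c(\nu),\qquad
w\,c(\nu)=c(w\nu).
\end{equation}
It suffices to find $p\in B$ with $c(\nu)=(\tau_\nu-1)p$ for all $\nu$. Indeed, $f-p$ is then
invariant under translations. Its $W$-average lies in $C\subseteq B$ by \eqref{eq:C}, and is
congruent to $f$ modulo $B$.

Decompose $B$ into the translation-stable summands $M=C$, $M=Ct^\chi$ with $\chi\ne0$, and $M=B_k$
with $k\ne0$. Each component $c_M$ of $c$ satisfies the first two identities in
\eqref{eq:cocycle}. For $M=C$ and $M=B_k$ it also satisfies the third. Only finitely many $c_M$ are
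nonzero, since $X_\bullet$ is finitely generated. We may therefore treat each $M$ separately.

The component $c_C\colon X_\bullet\to C$ is additive and $W$-invariant. It vanishes because
$\sum_{w\in W}w\nu=0$.

For every other $M$, we find one $\nu$ such that $\tau_\nu-1$ is injective on $M$ and
$c_M(\nu)=(\tau_\nu-1)p_M$ for some $p_M\in M$. The second identity in \eqref{eq:cocycle} then gives
$c_M(\nu')=(\tau_{\nu'}-1)p_M$ for all $\nu'$, as required.

\smallskip
\emph{Case 1: $M=Ct^\chi$.} Take $\nu$ with $\langle\chi,\nu\rangle\ne0$. Then $\tau_\nu-1$ acts on
$M$ by the nonzero scalar $q^{\langle\chi,\nu\rangle}-1$.

\smallskip
\emph{Case 2: $M=B_k$ and $r\ge2$.} Take two members $\nu,\nu'$ of a basis of $X_\bullet$. Then
$\tau_\nu-1$ and $\tau_{\nu'}-1$ are coprime in the factorial ring $\CC(q)[X_\bullet]$, over which
$M$ is free. The second identity in \eqref{eq:cocycle} shows that $\tau_\nu-1$ divides $c_M(\nu)$.

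\smallskip
\emph{Case 3: $M=B_k$ and $r=1$.} Here $h=2$, so $k=\pm1$. Take the generator $\nu=\theta^\vee$ of
$X_\bullet$. Again $\tau_\nu-1$ is injective by freeness. On $\overline M=M/(\tau_\nu-1)M$ the
translations act trivially, so $s_0$ and $s_1$ act by the same operator. Since
$\iota X_\bullet=2X^\bullet$, formula \eqref{eq:translate} shows that $\overline M$ is spanned by the
images of $Cu_0^k$ and $Cu_1^k$. These are fixed by $s_1$ and $s_0$ respectively, so $s_1$ acts
trivially on $\overline M$. But \eqref{eq:cocycle} gives
$s_1c_M(\nu)=c_M(-\nu)=-\tau_{-\nu}c_M(\nu)$. Hence $c_M(\nu)$ vanishes in $\overline M$.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:schubert}
Every Schubert class $\psi^v$ lies in $\sum_{k=0}^{h-1}\gamma(A)\,\cL^k$.
\end{theorem}
\begin{proof}
Since $\psi^v\in\cF$, Lemma \ref{lem:separate}(ii) reduces us to showing that
$\psi^v\in\bigoplus_{k=0}^{h-1}B_k$. We use induction on the length of $v$, starting from
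$\psi^1=1$.

Let $v\ne1$ and $J=\{i\mid s_iv<v\}$. This is a nonempty subset of $\{0,\dots,r\}$, and it is proper
because the Coxeter group $\Waff$ is infinite. Put $u=\prod_{i\in J}u_i$. Then $u$ is a character of
$T$ times $\cL^n$, where $n=\sum_{i\in J}a_i^\vee$ satisfies $0<n<h$. For $f=u^{-1}\psi^v$, formulas
\eqref{eq:u} and \eqref{eq:recursion} give
\[
f-s_if=\begin{cases}
0&\text{if }i\notin J,\\
u^{-1}(1-t^{\alpha_i})\,\psi^{s_iv}&\text{if }i\in J.
\end{cases}
\]
By induction, these differences lie in $B=\bigoplus_{k=-n}^{h-1-n}B_k$. Lemma \ref{lem:descent} gives
$f\in B$, so $\psi^v=uf\in\bigoplus_{k=0}^{h-1}B_k$.
\end{proof}

\begin{example}
For $SL_2$ we have $\psi^{s_0}=1-\cL$ and
$\psi^{s_1s_0}=1-\cL+t^{\omega_1}\gamma(b_{1,1})\cL$.
\end{example}

\section{Equivariant \texorpdfstring{$K$}{K}-theory ring of the affine Grassmannian}\label{sec:main}

\subsection{The isomorphism in all types}\label{sec:all}

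\begin{proof}[Proof of Theorem \ref{thm:all}]
By \S\ref{sec:reduction} we may take $G$ almost simple. The map $A[z^{\pm1}]\to K$ exists by Lemma
\ref{lem:inK}. Its image is an $R$-algebra that contains all Schubert classes, by Theorem
\ref{thm:schubert}. So it surjects onto each $K_{\le\mu}$, by Recollection \ref{rec:schubert}(i).
Pass to the limit over $\mu$.
\end{proof}

\subsection{Types A and C}\label{sec:AC}

In these types $\cL$ is a determinant, which makes the extra generator redundant after completion.

\begin{lemma}\label{lem:det}
Let $G=SL_n$ or $Sp_{2n}$. For every $\mu$, the restriction of $\cL$ to $\wt(\mu)$ lies in
$A_{\le\mu}$.
\end{lemma}
\begin{proof}
Let $\chi$ run over the weights of the defining representation $V$, whose character is $e_1$. We
have
\begin{equation}\label{eq:index}
\sum_\chi\chi=0,\qquad
\sum_\chi\langle\chi,\lambda\rangle\langle\chi,\lambda'\rangle=(\lambda,\lambda').
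\end{equation}
For the second identity, note that both sides are invariant forms with value $2$ at
$\lambda=\lambda'=\theta^\vee$.

Choose $N>0$ with $\langle\chi,\lambda\rangle\ge-N$ for all $\chi$ and all $\lambda\in\wt(\mu)$. For
such $\lambda$, consider the set of monomials
\[
M_\lambda=\{\,t^\chi q^i\mid \chi\text{ a weight of }V,\ -N\le i<\langle\chi,\lambda\rangle\,\}.
\]
It has $N\dim V$ elements, whatever $\lambda$ is. By \eqref{eq:b} and \eqref{eq:index},
\[
\sum_{m\in M_\lambda}m^\ell=\gamma_\lambda(b_{1,\ell})+\sum_{m\in M_0}m^\ell,
\qquad
\frac{\prod_{m\in M_\lambda}m}{\prod_{m\in M_0}m}
=\prod_\chi t^{\langle\chi,\lambda\rangle\chi}\,
q^{\langle\chi,\lambda\rangle(\langle\chi,\lambda\rangle-1)/2}=\cL(\lambda).
\]
By Newton's identities, the product of $N\dim V$ elements is a universal polynomial over $\QQ$ in
their power sums. So on $\wt(\mu)$ the function $\cL$ is a polynomial over $R$ in the
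$\gamma(b_{1,\ell})$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:AC}]
By \S\ref{sec:reduction} we may take $G=SL_n$ or $Sp_{2n}$. By Theorem \ref{thm:schubert} and Lemma
\ref{lem:det}, the ring $A_{\le\mu}$ contains the restrictions of all Schubert classes. Hence
$A_{\le\mu}=K_{\le\mu}$ for every $\mu$.
\end{proof}

\subsection{Failure in the remaining types}\label{sec:other}

The obstruction is that all functions in $A$ are $W$-invariant in $y$. They cannot distinguish the
labels $0$ and $\nu$ at a point where $q^\nu t$ is conjugate to $t$, whereas $\cL$ sometimes can.

\begin{example}\label{ex:G2}
Let $G=G_2$ and let $\alpha$ be the long simple root, so that
$\langle\alpha,\theta^\vee\rangle=1$. Consider the point
\[
t=\theta^\vee(-1)\,\alpha^\vee(\tfrac12),\qquad q=4.
\]
Here $q^{\alpha^\vee}t=t^{-1}$, and $-1\in W$. So $\gamma_{\alpha^\vee}(F)$ and $\gamma_0(F)$ agree
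at this point for every $F\in A$. On the other hand, $\cL(0)=1$ and
$\cL(\alpha^\vee)=qt^\alpha=-1$ there. Thus $\cL$ is not in the image of $\widehat\gamma$.
\end{example}

The next proposition completes the proof of Theorem \ref{thm:AC}. We count $B_2=C_2$ and $D_3=A_3$
among the types A and C.

\begin{proposition}\label{prop:failure}
Let $G$ be simply connected semisimple, with a simple factor that is not of type A or C. Let
$\theta$ and $\cL$ belong to this factor.
\begin{enumerate}[label=(\roman*)]
\item No $F\in A'$ satisfies $\gamma(F)=\cL$ on $\wt(\theta^\vee)$. In particular, $\cL\in K$ is not
in the image of $\widehat\gamma$.
\item There is no isomorphism of topological $R$-algebras between $\widehat\cO(\cN)$ and $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Outside types A and C, the highest root is a fundamental weight, say $\theta=\omega_i$, and
$\alpha_i$ is a long root \cite[Planches II, IV--IX]{Bou68}. Thus $\wt(\theta^\vee)$ contains $0$
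and $\alpha_i^\vee$. Put
\[
x=\theta^\vee(-1)\in T,\qquad w=s_\theta\prod_{1\le j\le r,\ j\ne i}s_j\in W,
\]
with the product in any order. Each of these $r$ reflections sends $\theta^\vee$ to
$\pm\theta^\vee$, so $w(x)=x$.

The corresponding $r$ coroots are linearly independent. Hence a vector fixed by $w$ is fixed by
each of the $r$ reflections: their successive displacements are multiples of these coroots and sum
to zero. Such a vector is zero, so $w-1$ is invertible on $X_\bullet\otimes\QQ$.

Given $\nu\in X_\bullet$, choose $\xi\in X_\bullet\otimes\QQ$ with $w\xi=\xi+\nu$. Consider the curve
\[
(t,q)=\bigl(x\exp(z\xi),\ \exp z\bigr),\qquad z\in\CC.
\]
Along it $q^\nu t=w(t)$. For $F\in A'$ we therefore have
\begin{equation}\label{eq:curve}
\gamma_\nu(F)=\gamma_0(F)\quad\text{on the curve, away from finitely many values of }q.
\end{equation}
Invariance of the form gives $(\xi+\nu,\xi+\nu)=(\xi,\xi)$, that is, $(\xi,\nu)+(\nu,\nu)/2=0$. So
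along the same curve
\begin{equation}\label{eq:sign}
\cL(\nu)=(-1)^{(\theta^\vee,\nu)}\exp\bigl(z(\xi,\nu)+z(\nu,\nu)/2\bigr)
=(-1)^{\langle\theta,\nu\rangle}.
\end{equation}
For $\nu=\alpha_i^\vee$ this equals $-1$, while $\cL(0)=1$. Together with \eqref{eq:curve}, this
proves (i).

For (ii), we count continuous $R$-algebra maps to the discrete residue field of the point
$(x,1)\in T\times\Grot$. Such a map from $\widehat\cO(\cN)$ factors through some $A_{\le\mu}$. The
extension $A_{\le\mu}\subseteq\Map(\wt(\mu),R)$ is finite, so by lying over the map is
$F\mapsto\gamma_\nu(F)(x,1)$ for some $\nu$. Letting $z\to0$ in \eqref{eq:curve}, we see that this
does not depend on $\nu$. So $\widehat\cO(\cN)$ has exactly one such map. By \eqref{eq:sign}, the
ring $K$ has at least two.
\end{proof}

\begin{remark}
The step of \cite{Low26} that fails is the assertion in its \S4.3 that the stabilizer in $\Waff$
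of a point of $T\times\Grot$ is generated by reflections. This is used in \S4.4 and \S6.7 of that
paper to match the components of a fixed locus with points of $\TW$.

The point in Example \ref{ex:G2} has a nontrivial stabilizer, since $t=q^{-\alpha^\vee}t^{-1}$. No
reflection fixes it. Indeed, $t^\beta q^m=1$ would force both $\langle\beta,\theta^\vee\rangle$ and
$\langle\beta,\alpha^\vee\rangle$ to be even. This is impossible, because $\theta^\vee,\alpha^\vee$
form a basis of $X_\bullet$ and no root of $G_2$ lies in $2X^\bullet$.
\end{remark}

\end{document}
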